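# A short proof of ground-state regularity in the massless Nelson model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dybalski and Pizzo proved, by a long multiscale induction, that the first two momentum derivatives of the ground state of the massless Nelson model grow at most like a small power of the inverse infrared cutoff. We give a short, self-contained proof of their full theorem. One contraction mapping produces the logarithm of the ground state, one Neumann series produces the ground-state projection, and Cauchy's estimate bounds the derivatives. The proof gives logarithmic bounds for derivatives of every order. In a separate last section we prove their conjecture that the dressed ground states have derivatives bounded uniformly in the cutoff.

## 1. Introduction

### The model

Let $\mathcal F$ be the symmetric Fock space over $L^2(\mathbb R^3)$, with vacuum $\Omega$, field energy $H_f=d\Gamma(|k|)$ and field momentum $P_f=d\Gamma(k)$. Let $\chi$ be measurable, with $0\le\chi\le1$ and $\chi(k)=0$ for $|k|\ge1$. This includes the ultraviolet cutoff of [DP]. For $0\le\alpha\le\frac12$ and $0\le\sigma<1$ put

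$$
v_\sigma(k)=\lambda\,\mathbf 1_{\{|k|\ge\sigma\}}\frac{\chi(k)|k|^{\alpha}}{\sqrt{2|k|}},\qquad
H_{P,\sigma}=\tfrac12(P-P_f)^2+H_f+a^*(v_\sigma)+a(v_\sigma).
$$

By the Kato–Rellich theorem, $H_{P,\sigma}$ is self-adjoint on the domain of $H_f+P_f^2$ and bounded below. Let $E_{P,\sigma}$ be the infimum of its spectrum. The dressing transformation is

$$
W_{P,\sigma}=W(f_{P,\sigma}),\qquad W(f)=e^{a^*(f)-a(f)},\qquad f_{P,\sigma}(k)=\frac{v_\sigma(k)}{|k|-k\cdot\nabla E_{P,\sigma}} .
$$

We write $\mathbb B=\{P\in\mathbb R^3:|P|<\frac13\}$ and

$$
\Lambda_\sigma=\int_\sigma^1r^{2\alpha-1}\,dr\le\min\Big\{\ln\frac1\sigma,\ \frac1{2\alpha}\Big\}.
$$

Thus $\Lambda_\sigma$ is finite unless $\sigma=\alpha=0$. The letter $C$ denotes absolute constants, independent of $P,\sigma,\lambda,\alpha$ and of the multi-index $\beta$.

### Results

**Theorem 1.** *Let $0<|\lambda|\le\frac1{100}$. The following hold for $P\in\mathbb B$.*

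**(i)** *For every $\sigma\in[0,1)$, the function $P\mapsto E_{P,\sigma}$ is real analytic, its Hessian is at least $\frac12$, and*
$$
|\partial_P^\beta E_{P,\sigma}|\le\beta!\,C^{|\beta|},\qquad |E_{P,0}-E_{P,\sigma}|\le C\lambda^2\sigma .
$$

**(ii)** *If $\sigma>0$ or $\alpha>0$, then $E_{P,\sigma}$ is a simple eigenvalue. It has a normalized eigenvector $\psi_{P,\sigma}$ with $\langle\Omega,W_{P,\sigma}\psi_{P,\sigma}\rangle>0$. This vector is real analytic in $P$, and*
$$
\|\partial_P^\beta\psi_{P,\sigma}\|_{\mathcal F}\le2\,\beta!\,\big(C(1+\lambda^2\Lambda_\sigma)\big)^{|\beta|}.
$$

**(iii)** *If $\alpha>0$, then $\|\psi_{P,0}-\psi_{P,\sigma}\|_{\mathcal F}\le C|\lambda|\,\alpha^{-1/2}\sigma^\alpha$.*

The phase in (ii) is the one fixed in [DP, Definition 5.2]. Theorem 1 contains every assertion of the main theorem [DP, Theorem 2.1]. The existence, simplicity and strict convexity statements are the same, and the rest compares as follows.

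| Quantity | [DP, Theorem 2.1] | Theorem 1 |
|---|---|---|
| derivatives of $E_{P,\sigma}$ | $O(1)$ for orders 1, 2; $O(\sigma^{-\delta_{\lambda_0}})$ for order 3 | $O(1)$ for every order |
| derivatives of $\psi_{P,\sigma}$ | $O(\sigma^{-\delta_{\lambda_0}})$ for orders 1, 2 | $O((1+\lambda^2\ln\frac1\sigma)^n)$ for every order $n$ |
| $E_{P,0}-E_{P,\sigma}$ | $O(\sigma)$ | $O(\sigma)$ |
| regularity of $E_{P,0}$ | $C^2$ | analytic |
| $\psi_{P,0}-\psi_{P,\sigma}$ | $O(\alpha^{-1}\sigma^\alpha)$ | $O(\alpha^{-1/2}\sigma^\alpha)$ |

In [DP] one has $|\lambda|\le\lambda_0$ and $0<\sigma\le\kappa_{\lambda_0}$, with $\delta_{\lambda_0}\to0$ as $\lambda_0\to0$. Since $1+\lambda^2\ln\frac1\sigma\le\sigma^{-\lambda^2}$, we may take any $\lambda_0\le\frac1{100}$, together with $\kappa_{\lambda_0}=\frac12$ and $\delta_{\lambda_0}=2\lambda_0^2$.

The same method also gives the following result, which is not needed for Theorem 1.

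**Theorem 2.** *Let $0<|\lambda|\le\frac1{100}$, $0<\sigma<1$ and $P\in\mathbb B$. The dressed ground states $\phi_{P,\sigma}=W_{P,\sigma}\psi_{P,\sigma}$ satisfy $\|\partial_P^\beta\phi_{P,\sigma}\|_{\mathcal F}\le2\,\beta!\,C^{|\beta|}$.*

The case $|\beta|=1$ is conjectured in the introduction of [DP]. Theorem 2 also implies that the limit $\lim_{\sigma\to0}\phi_{P,\sigma}$, constructed for small $\lambda$ in [Pi, DP], is real analytic in $P$. Its differentiability is described as unsettled in [BDG].

### Previous work

Ground states with an infrared cutoff go back to Fröhlich [Fr]. Pizzo [Pi] controlled the removal of the cutoff by iterated perturbation theory. Abdesselam and Hasler [AH] proved analyticity of the energy without infrared cutoff, using path integrals and a forest expansion. Hasler, Hinrichs and Siebert [HHS] gave a simple compactness proof of the existence of dressed ground states, which does not give derivative bounds. Faupin, Fröhlich and Schubnel [FFS] proved analyticity of the ground-state projection in an infrared-regular dipole model by the spectral renormalization group.

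To my knowledge, [DP] contains the only previous proof of the second-derivative bound on $\psi_{P,\sigma}$ in the infrared-singular case. The later papers [DP3, BDG] take it as an input. Its central induction alone runs to some thirty pages.

### The method

The proof of Theorem 1 occupies Sections 2–5. It uses no spectral gap, no induction over scales and no cluster expansion, and none of the results just listed.

We look for the ground state in the form $e^S$. This is the coupled-cluster ansatz [CK]. It was used rigorously for gapped spin systems by Kirkwood and Thomas [KT] and recast as a contraction by Datta and Kennedy [DK]. Finding the left eigenvector from a linear equation is also familiar in coupled-cluster theory [Ar]. We use Guichardet's picture of Fock space [Gu] and Ruelle's product [Ru]. Weighted $L^1$ norms of the kind used below are standard for birth-and-death dynamics [FKK].

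Two observations are new here. First, in a suitable $L^1$ norm the nonlinear term and the annihilation term in the equation for $S$ are controlled by the photon energy alone, so the contraction needs no gap. Second, the left eigenvector is a bounded functional on this $L^1$ space and is therefore a Fock vector. This brings us back to Hilbert space and gives an exact formula for overlaps of ground states.

## 2. Fock space as an algebra

We regard a sequence $F=(F_n)_{n\ge0}$ of symmetric functions as a function $F(K)$ of finite sets $K\subset\mathbb R^3$, and put

$$
\int F(K)\,dK=\sum_{n\ge0}\frac1{n!}\int F_n(k_1,\dots,k_n)\,dk_1\cdots dk_n .
$$

Then $\mathcal F=L^2(dK)$, and $\Omega$ is the indicator of the empty set. Functions on $\mathbb R^3$ are viewed as functions supported on one-point sets. We write $F_+=F-F(\emptyset)\Omega$. Counting subsets gives, for nonnegative or integrable $h$,

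$$
\int\sum_{A\subset K}h(A,K\setminus A)\,dK=\iint h(A,A')\,dA\,dA'. \tag{1}
$$

The product $(F*G)(K)=\sum_{A\subset K}F(A)G(K\setminus A)$ is commutative and associative, with unit $\Omega$. The operators $H_f$ and $P_f$ act by pointwise multiplication with

$$
\omega(K)=\sum_{k\in K}|k|\qquad\text{and}\qquad p(K)=\sum_{k\in K}k .
$$

Put $(a_kF)(K)=F(K\cup\{k\})$. For real $v$ we have $a^*(v)F=v*F$ and $a(v)F=\int v(k)\,a_kF\,dk$. The Hamiltonian with form factor $v$ is therefore

$$
HF=\tfrac12P^2F+DF+v*F+a(v)F,\qquad D=D_P=\omega-P\cdot p+\tfrac12p^2. \tag{2}
$$

It is immediate from the definitions that $\omega$, $p_j$ and $a_k$ obey the Leibniz rule for $*$.

We allow complex momenta in $U=\{P\in\mathbb C^3:|P|<\frac12\}$, with $P^2=P\cdot P$. Since $|p|\le\omega$,

$$
\operatorname{Re}D_P\ge\tfrac12\omega\qquad(P\in U). \tag{3}
$$

By $D^{-1}$ we mean multiplication by $1/D(K)$ for $K\ne\emptyset$ and by $0$ for $K=\emptyset$.

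For a weight $w:\mathbb R^3\to(0,\infty)$, put $w^K=\prod_{k\in K}w(k)$. Let $\mathcal A_w$ be the space with norm

$$
\|F\|_w=\int|F(K)|\,w^K\,dK .
$$

By (1), $\|F*G\|_w\le\|F\|_w\|G\|_w$, so $\mathcal A_w$ is a Banach algebra.

Two estimates drive the proof. Let $\Gamma(F,G)=\sum_{j=1}^3(p_jF)*(p_jG)$. Since $|p(A)\cdot p(A')|\le\omega(A)\omega(A')$,

$$
\|\Gamma(F,G)\|_w\le\|\omega F\|_w\,\|\omega G\|_w. \tag{4}
$$

If $|v(k)|\le\frac18|k|\,w(k)$, then (1) gives

$$
\|a(v)F\|_w\le\frac18\iint|k|\,w(k)\,w^K\,|F(K\cup\{k\})|\,dk\,dK=\frac18\|\omega F\|_w. \tag{5}
$$

The right sides of (4) and (5) contain no term $\|F\|_w$. This is why no gap is needed.

## 3. The fixed point

Let $v$ be real. Call a weight $w$ *admissible* for $v$ if $|v(k)|\le\frac18|k|\,w(k)$ and $\|v\|_w\le\frac1{32}$.

**Lemma 3.** *Let $w$ be admissible for $v$. For each $P\in U$ there are a function $S=S_P$ with $S(\emptyset)=0$ and a number $\mathcal E=\mathcal E(P)$, both independent of the choice of $w$, such that*

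$$
DS+\tfrac12\Gamma(S,S)+v+a(v)S=(\mathcal E-\tfrac12P^2)\,\Omega, \tag{6}
$$

*and the following hold.*

**(a)** *$\|DS\|_w\le2\|v\|_w$, $\ \|\omega S\|_w\le\frac18$ and $|\mathcal E-\frac12P^2|\le\frac12\|v\|_w$.*

**(b)** *The $\mathcal A_w$-valued functions $DS$ and $\omega S$, and the function $\mathcal E$, are holomorphic on $U$. They are real for real $P$.*

**(c)** *$S(K)=0$ unless $K\subset\{v\ne0\}$.*

**(d)** *If $v'=\mathbf 1_\Delta v$ for a measurable set $\Delta$, the corresponding $S'$ and $\mathcal E'$ satisfy*
$$
\|D(S-S')\|_w\le2\|v-v'\|_w,\qquad|\mathcal E-\mathcal E'|\le\tfrac12\|v-v'\|_w .
$$

*Proof.* On the ball $\{u:\ u(\emptyset)=0,\ \|u\|_w\le\frac1{16}\}$ define

$$
\Phi_v(u)=-\big[v+\tfrac12\Gamma(S,S)+a(v)S\big]_+,\qquad S=D^{-1}u .
$$

By (3), $\|\omega S\|_w\le2\|u\|_w\le\frac18$. By (4) and (5),

$$
\|\Phi_v(u)-\Phi_v(\tilde u)\|_w\le\Big(\tfrac12\|\omega(S+\tilde S)\|_w+\tfrac18\Big)\|\omega(S-\tilde S)\|_w\le\tfrac12\|u-\tilde u\|_w .
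$$

Also $\|\Phi_v(0)\|_w=\|v\|_w\le\frac1{32}$. So $\Phi_v$ is a contraction of the ball into itself, and its fixed point satisfies $\|u\|_w\le2\|v\|_w$. The iterates $\Phi_v^n(0)$ do not depend on $w$. They converge geometrically in norm, hence almost everywhere, so $u$ does not depend on $w$ either.

Put $S=D^{-1}u$ and $\mathcal E=\frac12P^2+(a(v)S)(\emptyset)$. Then (6) holds, and (a) follows from (3) and (5).

For (b), the expansion $D_{P+Q}^{-1}=\sum_n(Q\cdot p)^nD_P^{-n-1}$ and the bound $|p|\le\omega\le2|D_P|$ show that $P\mapsto\omega D_P^{-1}$ is holomorphic with values in $L^\infty$. By (4) and (5), every iterate is holomorphic in $P$, and so is their uniform limit. The iterates are real for real $P$. They also vanish unless $K\subset\{v\neq0\}$, which gives (c).

For (d), note that $a(v-v')S'=0$ by (c). Hence $u'=\Phi_v(u')+v-v'$, and
$$
\|u-u'\|_w\le\tfrac12\|u-u'\|_w+\|v-v'\|_w .
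$$
For the same reason $\mathcal E-\mathcal E'=(a(v)(S-S'))(\emptyset)$, which has modulus at most $\frac14\|u-u'\|_w$. ∎

## 4. The ground state

### Choice of weights

Put $g=16\pi\lambda^2$, so that $g<\frac1{190}$. Fix $\sigma$ with $\Lambda=\Lambda_\sigma<\infty$, and define

$$
\rho(k)=\begin{cases}8|v_\sigma(k)|/|k|&\text{if }v_\sigma(k)\ne0,\\ e^{-|k|}&\text{otherwise,}\end{cases}
\qquad\quad
\rho_1(k)=\rho(k)\Big(1+\frac1{\Lambda|k|}\Big).
$$

For every function $b\ge0$, polar coordinates give

$$
\int|v_\sigma(k)|\,\rho(k)\,b(|k|)\,dk\le g\int_\sigma^1r^{2\alpha}\,b(r)\,dr. \tag{7}
$$

In this section $v$ is any real function with $|v|\le|v_\sigma|$. By (7), $\|v\|_\rho\le g$ and $\|v\|_{\rho_1}\le2g$, so both weights are admissible.

**From now on $\mathcal A=\mathcal A_\rho$, and a norm without subscript is $\|\cdot\|_\rho$.**

For $K\neq\emptyset$ we have $\rho_1^K\ge\rho^K/(\Lambda\,\omega(K))$. With (3) this gives

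$$
\|D^{-1}F\|\le2\Lambda\|F\|_{\rho_1}. \tag{8}
$$

Likewise, division by $\omega$ on nonempty sets is bounded from $\mathcal A_{\rho_1}$ to $\mathcal A$. Lemma 3 with $w=\rho_1$ therefore shows that

$$
P\mapsto S_P\in\mathcal A\ \text{ is holomorphic on }U,\qquad\|S_P\|\le8g\Lambda. \tag{9}
$$

In particular $e^{\pm S}=\sum_n(\pm S)^{*n}/n!$ belongs to $\mathcal A$. At each $K$ this sum is finite, and $e^S(\emptyset)=1$.

Since $\Lambda<\infty$, we have $\rho\in L^2$. The Cauchy–Schwarz inequality gives $\|F\|\le e^{\|\rho\|_2^2/2}\|F\|_{\mathcal F}$, so $\mathcal F$ embeds continuously in $\mathcal A$. It is dense there, because it contains all bounded functions supported on sets of finite measure.

Let $\mathcal D=\{F\in\mathcal A:DF\in\mathcal A\}$. Formula (2) defines a map $H:\mathcal D\to\mathcal A$. For real $P$ it extends the self-adjoint Hamiltonian.

### Conjugation and the left eigenvector

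Define $BF=\Gamma(S,F)+a(v)F$. By (4), (5) and Lemma 3(a),

$$
\|BF\|\le\tfrac14\|\omega F\|. \tag{10}
$$

For $F\in\mathcal D$, the Leibniz rules give

$$
\begin{aligned}
D(e^S*F)&=e^S*\big[DF+\Gamma(S,F)+\big(DS+\tfrac12\Gamma(S,S)\big)*F\big],\\
a(v)(e^S*F)&=e^S*\big[a(v)F+(a(v)S)*F\big].
\end{aligned}
$$

The first line is a pointwise identity between finite sums. The second is the corresponding identity for $a_k$, integrated against $v(k)$. The integrals converge absolutely for almost every $K$ by (5).

The first line also holds with $-S$ in place of $S$, and it shows that multiplication by $e^{\pm S}$ preserves $\mathcal D$. Adding the two lines and using (2) and (6), we obtain

$$
(H-\mathcal E)(e^S*F)=e^S*(D+B)F\qquad(F\in\mathcal D). \tag{11}
$$

Now let $M=BD^{-1}$. By (3) and (10), $\|MF\|\le\frac12\|F_+\|$. So $1+M$ is invertible on $\mathcal A$, and we can define

$$
\ell(F)=\ell_P(F)=\big((1+M)^{-1}F\big)(\emptyset).
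$$

This functional is holomorphic in $P\in U$, because $\omega S$ and $\omega D^{-1}$ are. It satisfies

$$
\ell(\Omega)=1,\qquad|\ell(F)|\le\|F\|,\qquad\ell\big((D+B)F\big)=0\ \text{ for }F\in\mathcal D. \tag{12}
$$

The first property holds because $M\Omega=0$. The second follows from $\|(1+M)G\|\ge\|G\|-\frac12\|G_+\|\ge|G(\emptyset)|$. The third follows from $(D+B)F=(1+M)DF$ and $(DF)(\emptyset)=0$.

### Return to Hilbert space

**Proposition 4.** *Let $P\in U$ be real. Then $\mathcal E$ is the infimum of the spectrum of the self-adjoint operator $H$. It is a simple eigenvalue, with eigenvector $e^S\in\mathcal F$. With $N=\|e^S\|_{\mathcal F}$ and $\psi=e^S/N$,*

$$
\langle\psi,G\rangle=N\,\ell(e^{-S}*G)\qquad(G\in\mathcal F). \tag{13}
$$

*Proof.* Let $\Psi$ be in the domain of the self-adjoint operator $H$, let $F=e^{-S}*\Psi$, and let $z\ge0$. By (11), (3) and (10),

$$
\|e^{-S}*(H-\mathcal E+z)\Psi\|\ \ge\ \|(D+z)F\|-\|BF\|\ \ge\ z\|F\|+\tfrac14\|\omega F\|. \tag{14}
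$$

*Uniqueness.* If $H\Psi=\mathcal E\Psi$, then (14) with $z=0$ gives $\omega F=0$. So $F$ is a multiple of $\Omega$, and $\Psi$ is a multiple of $e^S$.

*Existence.* The functional $G\mapsto\ell(e^{-S}*G)$ is bounded on $\mathcal A$, hence on $\mathcal F$. On $\mathcal F$ it therefore equals $\langle\xi,\cdot\,\rangle$ for some $\xi\in\mathcal F$. It takes the value $1$ at $e^S\in\mathcal A$, and $\mathcal F$ is dense in $\mathcal A$, so $\xi\neq0$.

By (11) and (12), $\xi$ is orthogonal to the range of $H-\mathcal E$. Self-adjointness gives $H\xi=\mathcal E\xi$. By uniqueness, $\xi$ is a nonzero multiple of $e^S$, so $e^S\in\mathcal F$. From $\langle\xi,e^S\rangle=1$ we get $\xi=e^S/N^2$, which is (13).

*There is no spectrum below $\mathcal E$.* Choose $z>0$ with $H-\mathcal E+z\ge1$, and put $R=z(H-\mathcal E+z)^{-1}$. By (14), $\|e^{-S}*RG\|\le\|e^{-S}*G\|$ for all $G\in\mathcal F$. Iterating gives $\|R^nG\|\le e^{2\|S\|}\|G\|$ for every $n$.

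Suppose that $|G(K)|\le c\,\rho^K$ for some constant $c$, and let $\mu_G$ be the spectral measure of $G$ for $H$. Then

$$
\int\Big(\frac z{x-\mathcal E+z}\Big)^n d\mu_G(x)=\langle G,R^nG\rangle\le c\,\|R^nG\|
$$

is bounded in $n$. This forces $\mu_G((-\infty,\mathcal E))=0$. Such vectors $G$ are dense in $\mathcal F$ because $\rho>0$. Hence $H\ge\mathcal E$. ∎

Take two choices $(P,v)$ and $(P',v')$ as in this section, with real momenta and the same weight $\rho$. Their ground states are real, and (12) and (13) give the **overlap formula**

$$
\langle\psi,\psi'\rangle=\frac N{N'}\,\ell(e^{S'-S}),\qquad\big|\ell(e^{S'-S})-1\big|\le e^{\|S'-S\|}-1. \tag{15}
$$

The overlap is symmetric, so the unknown ratio $N/N'$ cancels when we multiply (15) by the same formula with the two choices interchanged.

## 5. Proof of Theorem 1

### The energy

Write $\mathcal E_\sigma$ for the function of Lemma 3 with $v=v_\sigma$. For $0<\sigma\le\sigma'<1$, Lemma 3 and (7) give

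$$
|\mathcal E_\sigma(P)-\tfrac12P^2|\le\tfrac12g,\qquad|\mathcal E_\sigma(P)-\mathcal E_{\sigma'}(P)|\le\tfrac12g\sigma'\qquad(P\in U). \tag{16}
$$

So $\mathcal E_\sigma$ converges uniformly on $U$, as $\sigma\downarrow0$, to a holomorphic function $\mathcal E_0$. Both bounds in (16) then hold for $\sigma=0$ as well.

For real $P$ and $\sigma>0$, Proposition 4 gives $\mathcal E_\sigma(P)=E_{P,\sigma}$. To extend this to $\sigma=0$, we use the elementary form bound

$$
\pm\big(a(h)+a^*(h)\big)\le\eta H_f+\eta^{-1}\int\frac{|h(k)|^2}{|k|}\,dk\qquad(\eta>0).
$$

With $h=v_0$ and $\eta=\frac12$ it gives $H_f\le2H_{P,0}+1$. With $h=v_0-v_\sigma$ and $\eta=\sqrt\sigma$ it then gives
$$
\pm(H_{P,\sigma}-H_{P,0})\le2\sqrt\sigma\,(H_{P,0}+1).
$$
Hence $E_{P,\sigma}\to E_{P,0}$, and $\mathcal E_0(P)=E_{P,0}$.

The complex ball of radius $\frac16$ about any $P\in\mathbb B$ lies in $U$. Cauchy's estimates and (16) give, for every $\sigma\in[0,1)$,

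$$
|\nabla E_{P,\sigma}|\le\tfrac13+3g<\tfrac12,\qquad\operatorname{Hess}E_{P,\sigma}\ge1-36g>\tfrac12,\qquad|\partial_P^\beta E_{P,\sigma}|\le\beta!\,11^{|\beta|}.
$$

Together with (16), this proves (i).

### The eigenvector and its phase

Let $\Lambda_\sigma<\infty$ and $v=v_\sigma$. Proposition 4 gives simplicity and the eigenvector $\psi_{P,\sigma}=e^S/N$.

Since $|\nabla E_{P,\sigma}|<\frac12$, the function $f=f_{P,\sigma}$ satisfies $|f|\le\rho/4$. By (1), the functional $F\mapsto\int(-f)^KF(K)\,dK$ is continuous and multiplicative on $\mathcal A$. The coherent state $W(f)^*\Omega$ is the function $e^{-\|f\|_2^2/2}(-f)^K$. Therefore

$$
\langle\Omega,W(f)e^S\rangle=e^{-\|f\|_2^2/2}\exp\Big(\int(-f)^KS(K)\,dK\Big)>0,
$$

so $\psi_{P,\sigma}$ has the required phase.

### The derivatives

**Lemma 5.** *Let $m(P,Q)$ be holomorphic, with $|m-1|\le\frac12$, on the polydisc of radius $r$ about a real point $(P_0,P_0)$. Suppose that at the real points of this polydisc*
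$$
\langle\varphi_P,\varphi_Q\rangle=\frac{n_P}{n_Q}\,m(P,Q),
$$
*where the vectors $\varphi_P\in\mathcal F$ are real and $n_P>0$. Then $P\mapsto\varphi_P$ is smooth near $P_0$, and $\|\partial^\beta\varphi_{P_0}\|_{\mathcal F}\le2\,\beta!\,r^{-|\beta|}$.*

*Proof.* The overlap is positive and symmetric, so it equals
$$
J(P,Q)=\sqrt{m(P,Q)}\,\sqrt{m(Q,P)} .
$$
With principal square roots, $J$ is holomorphic and bounded by $\frac32$ on the polydisc.

The inner product of two difference quotients of $\varphi$ at $P$, both in direction $j$, tends to $\partial_{P_j}\partial_{Q_j}J(P,P)$ as the two increments tend to zero. So the difference quotients are Cauchy, and $\partial_j\varphi$ exists. Its overlaps are given by the smooth function $\partial_{P_j}\partial_{Q_j}J$. Repeating the argument shows that $\varphi$ is smooth, and Cauchy's estimate gives

$$
\|\partial^\beta\varphi_{P_0}\|_{\mathcal F}^2=\partial_P^\beta\partial_Q^\beta J(P_0,P_0)\le\tfrac32\,(\beta!)^2\,r^{-2|\beta|}. \qquad∎
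$$

Let $P_0\in\mathbb B$. By (9) and the Schwarz lemma,

$$
\|S_P-S_{P_0}\|\le96\,g\Lambda_\sigma\,|P-P_0|\qquad\text{for }|P-P_0|<\tfrac16 .
$$

Hence $\|S_Q-S_P\|\le\frac13$ on a polydisc about $(P_0,P_0)$ of radius $r=1/(C(1+\lambda^2\Lambda_\sigma))$. There the holomorphic function $m(P,Q)=\ell_P(e^{S_Q-S_P})$ satisfies $|m-1|\le e^{1/3}-1<\frac12$, by (12).

By (15), Lemma 5 applies to $\varphi_P=\psi_{P,\sigma}$ and gives the bounds in (ii). They hold uniformly on $\mathbb B$, so they also imply real analyticity. This proves (ii).

### Removal of the cutoff

Let $\alpha>0$. Build the weights from $v_0$, so that $\Lambda=1/(2\alpha)$. We compare $v=v_0$ with $v'=v_\sigma$ at the same momentum $P$. By (8), Lemma 3(d) and (7),

$$
d:=\|S-S'\|\le4\Lambda\|v_0-v_\sigma\|_{\rho_1}\le\frac{2g}\alpha\int_0^\sigma r^{2\alpha}\Big(1+\frac{2\alpha}r\Big)dr\le\frac{4g}\alpha\,\sigma^{2\alpha}.
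$$

Suppose that $d\le\frac13$. By (15), both $\ell(e^{S'-S})$ and $\ell'(e^{S-S'})$ are at least $1-2d$, and $\langle\psi,\psi'\rangle$ is their geometric mean. So
$$
\|\psi-\psi'\|_{\mathcal F}^2=2-2\langle\psi,\psi'\rangle\le4d .
$$
If $d>\frac13$, then $\|\psi-\psi'\|_{\mathcal F}^2\le4\le12d$. In both cases

$$
\|\psi_{P,0}-\psi_{P,\sigma}\|_{\mathcal F}^2\le48\,g\,\alpha^{-1}\sigma^{2\alpha}.
$$

This proves (iii) and completes the proof of Theorem 1. ∎

## 6. The dressed ground states: proof of Theorem 2

Fix $\sigma>0$, take $v=v_\sigma$, and drop $\sigma$ from the notation. Let $U'=\{P\in\mathbb C^3:|P|<\frac25\}$. On $U'$, (16) gives $|\nabla\mathcal E|\le\frac25+5g<\frac12$. So $f_P=v/(|k|-k\cdot\nabla\mathcal E(P))$ is holomorphic there, and $|f_P|\le\rho/4$.

We first show that the dressing removes the whole divergence in (9):

$$
X_P:=S_P+f_P\quad\text{satisfies}\quad\|X_P\|_{2\rho}\le Cg\qquad(P\in U'). \tag{17}
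$$

**Two or more photons.** The weight $w=2\rho\max\{1,|k|^{-1/2}\}$ is admissible, since (7) gives $\|v\|_w\le4g$. If $K$ contains two points $k_1,k_2$, then $|D(K)|\ge\frac12\omega(K)\ge\sqrt{|k_1||k_2|}$. Let $T$ be the restriction of $S$ to sets with at least two points. Lemma 3(a) gives

$$
\|T\|_{2\rho}\le\|DS\|_w\le8g,\qquad\|\omega T\|_{2\rho}\le16g .
$$

Put $t(k)=\|(1+\omega)\,a_kT\|$. By (1) and the inequality $n\le2^n$,

$$
\int t(k)\rho(k)\,dk\le\|(1+\omega)T\|_{2\rho}\le24g. \tag{18}
$$

**One photon.** For $|k|>1$ we have $S(k)=f_P(k)=0$, so let $|k|\le1$. Apply $a_k$ to (6), and use $D(K\cup\{k\})=D(K)+D(k)+k\cdot p(K)$. For $Y=a_kS=S(k)\Omega+a_kT$ this gives

$$
(D+B)Y+\big(D(k)+k\cdot p\big)Y+(k\cdot pS)*Y=-v(k)\,\Omega .
$$

For almost every $k$, (18) shows that $Y$ and $\omega Y$ lie in $\mathcal A$. The equation itself then shows that $Y\in\mathcal D$. Apply $\ell$. By (12) and the bounds $|D(k)|\le2|k|$ and $\|\omega S\|\le\frac18$,

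$$
\big|\big(D(k)+k\cdot\ell(pS)\big)S(k)+v(k)\big|\le3|k|\,t(k).
$$

For real $P$, formula (13) gives $\ell(pS)=\langle\psi_P,P_f\psi_P\rangle$. This equals $P-\nabla\mathcal E(P)$, because $Q\mapsto\langle\psi_P,H_Q\psi_P\rangle-E_Q$ has a minimum at $Q=P$. By analyticity, $\ell(pS)=P-\nabla\mathcal E(P)$ on all of $U$.

The coefficient of $S(k)$ is therefore $|k|-k\cdot\nabla\mathcal E+\frac12k^2$. It differs by $\frac12k^2$ from the denominator of $f_P$, and both have modulus at least $\frac12|k|$. Hence

$$
|S(k)+f_P(k)|\le2|v(k)|+6\,t(k).
$$

Integrating against $2\rho$ and using (18) proves (17). Moreover, $X_P$ is holomorphic with values in $\mathcal A_{2\rho}$. This follows from Lemma 3(b), since $\omega\ge\sigma$ on the support of $S$.

**The overlap.** For $|h|\le\rho/2$ define

$$
(\tau_hF)(K)=\int F(K\cup A)\,h^A\,dA .
$$

By (1), $\tau_h$ is a unital algebra homomorphism from $\mathcal A_{2\rho}$ to $\mathcal A$, of norm at most one. Its term of degree $n$ in $h$ has norm at most $\|h/\rho\|_\infty^n$, so $\tau_h$ is holomorphic in $h/\rho\in L^\infty$.

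For real $h$ with $|h|\le\rho/2$ and $\Psi\in\mathcal F$,

$$
W(h)\Psi=e^{-\|h\|_2^2/2}\,e^h*\tau_{-h}\Psi .
$$

Indeed, on exponential vectors this is the usual formula for the Weyl operator. These vectors are total in $\mathcal F$, and both sides are continuous from $\mathcal F$ to $\mathcal A$.

Let $P,Q\in U'$ be real and put $h=f_Q-f_P$. Then $\langle\phi_P,\phi_Q\rangle=\langle\psi_P,W(h)\psi_Q\rangle$. Using (13) and $\tau_{-h}f_Q=f_Q-\big(\int hf_Q\big)\Omega$, we obtain

$$
\langle\phi_P,\phi_Q\rangle=\frac{n_P}{n_Q}\,m(P,Q),
$$

where

$$
n_P=e^{-\|f_P\|_2^2/2}\,\|e^{S_P}\|_{\mathcal F},\qquad m(P,Q)=\ell_P\Big(\exp\big(\tau_{f_P-f_Q}X_Q-X_P\big)\Big).
$$

The function $m$ is holomorphic on $U'\times U'$ and equals $1$ on the diagonal. By (12) and (17), it is bounded by an absolute constant. By the Schwarz lemma, $|m-1|\le\frac12$ on a polydisc of radius $1/C$ about $(P_0,P_0)$, for every $P_0\in\mathbb B$. The vectors $\phi_P$ are real, so Lemma 5 proves Theorem 2. ∎

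## References

- **[AH]** A. Abdesselam, D. Hasler, *Analyticity of the ground state energy for massless Nelson models*, Commun. Math. Phys. 310 (2012), 511–536. arXiv:1008.4628.
- **[Ar]** J. Arponen, *Variational principles and linked-cluster exp S expansions for static and dynamic many-body problems*, Ann. Phys. 151 (1983), 311–382.
- **[BDG]** V. Beaud, W. Dybalski, G. M. Graf, *Infraparticle states in the massless Nelson model – revisited*. arXiv:2105.05723.
- **[CK]** F. Coester, H. Kümmel, *Short-range correlations in nuclear wave functions*, Nucl. Phys. 17 (1960), 477–485.
- **[DK]** N. Datta, T. Kennedy, *Expansions for one quasiparticle states in spin 1/2 systems*, J. Stat. Phys. 108 (2002), 373–399. arXiv:cond-mat/0104199.
- **[DP]** W. Dybalski, A. Pizzo, *Coulomb scattering in the massless Nelson model II. Regularity of ground states*. arXiv:1302.5012.
- **[DP3]** W. Dybalski, A. Pizzo, *Coulomb scattering in the massless Nelson model III. Ground state wave functions and non-commutative recurrence relations*. arXiv:1704.02924.
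- **[FFS]** J. Faupin, J. Fröhlich, B. Schubnel, *Analyticity of the self-energy in total momentum of an atom coupled to the quantized radiation field*. arXiv:1308.2504.
- **[FKK]** D. Finkelshtein, Yu. Kondratiev, O. Kutoviy, *Semigroup approach to birth-and-death stochastic dynamics in continuum*. arXiv:1109.5094.
- **[Fr]** J. Fröhlich, *On the infrared problem in a model of scalar electrons and massless, scalar bosons*, Ann. Inst. H. Poincaré A 19 (1973), 1–103; *Existence of dressed one electron states in a class of persistent models*, Fortschr. Phys. 22 (1974), 159–198.
- **[Gu]** A. Guichardet, *Symmetric Hilbert Spaces and Related Topics*, Lecture Notes in Math. 261, Springer, 1972.
- **[HHS]** D. Hasler, B. Hinrichs, O. Siebert, *Non-Fock ground states in the translation-invariant Nelson model revisited non-perturbatively*. arXiv:2302.06998.
- **[KT]** J. R. Kirkwood, L. E. Thomas, *Expansions and phase transitions for the ground state of quantum Ising lattice systems*, Commun. Math. Phys. 88 (1983), 569–580.
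- **[Pi]** A. Pizzo, *One-particle (improper) states in Nelson's massless model*, Ann. Henri Poincaré 4 (2003), 439–486.
- **[Ru]** D. Ruelle, *Statistical Mechanics: Rigorous Results*, Benjamin, 1969, Chapter 4.
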